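\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\qq}[2]{{}^{#1}{#2}}
\newcommand{\gauss}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Limit Law for Quandle Colorings of Random Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davis and Schlank proved that the average number of colorings by a finite quandle $Q$ of the closure of a random braid in $B_n$ is eventually a polynomial in $n$, of degree $\dim_Q-1$. We pass from the average to the distribution. For every non-empty finite $Q$, the number of colorings divided by $(\dim_Q)^\kappa$, where $\kappa$ is the number of components of the link, converges in law to a random positive integer. This gives the asymptotics of all moments of real order $s\ge0$, and an Erd\H os--Kac theorem for colorings.
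\end{abstract}

\section{Introduction}
A finite quandle $Q$ attaches to each oriented link the number of its $Q$-colorings. On closures of braids this number extends to a locally constant function $c_Q$ on the profinite braid group $\widehat{B_n}$, so it is a random variable for the Haar measure $\mu$. The main theorem of Davis and Schlank \cite{DS} says that $\int c_Q\,d\mu$ agrees for $n\gg0$ with a polynomial $P_Q(n)$ of degree $\dim_Q-1$, where
$$\dim_Q=\max_{R\le Q}|\pi_0(R)|$$
is the largest number of connected components of a sub-quandle. Applied to powers of $Q$, it also gives the integer moments of $c_Q$.

These averages need not describe a typical link. Let $\kappa$ be the number of components of the closure. For the trivial quandle with $d$ elements we have $c_Q=d^\kappa$, whose mean has order $n^{d-1}$ and whose typical size is $n^{\log d+o(1)}$. We prove that every finite quandle behaves like a trivial one, up to a random integer factor.

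\begin{theorem}\label{main}
Let $Q$ be a non-empty finite quandle and $d=\dim_Q$. There is a random variable $W_Q$ with values in $\{1,2,3,\dots\}$ such that on $(\widehat{B_n},\mu)$, as $n\to\infty$,
$$c_Q/d^{\kappa}\longrightarrow W_Q$$
in distribution and with all moments. The same holds, with the same $W_Q$, for a braid conditioned to induce a permutation $w_n\in S_n$, whenever the number of cycles of $w_n$ tends to infinity. Convergence holds jointly for any finite set of quandles.
\end{theorem}

\begin{corollary}\label{cor}
For every real $s\ge0$,
$$\int\limits_{\widehat{B_n}}c_Q^{\,s}\,d\mu\;\sim\;\frac{\EE[W_Q^s]}{\Gamma(d^s)}\,n^{d^s-1}.$$
If $d\ge2$, then $(\log_d c_Q-\log n)/\sqrt{\log n}$ tends to a standard Gaussian, and is asymptotically independent of $c_Q/d^\kappa$.
\end{corollary}

The case $s=1$ is the leading term of $P_Q$. For conjugation quandles such leading terms were computed by Seguin \cite{Se}. Polynomial growth has also been extended to the higher homology of Hurwitz spaces \cite{BM,LL}. Convergence of the moments in Theorem \ref{main} is the easy part. It follows from the argument of Conway and Parker \cite{FV,Wo}, carried over to racks by Shusterman \cite{Sh}. But the $j$-th moment of $W_Q$ can grow like $e^{cj^2}$, so convergence in distribution is not a formal consequence.

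The closest earlier result is that of Sawin and Wood \cite{SW,SW2}. They proved that the number of surjections onto a fixed finite group from the group of a Dunfield--Thurston random $3$-manifold \cite{DT} has a limit law. We take from them the strategy of inclusion--exclusion along minimal extensions, with a parity theorem for symplectic modules. Their results need finite limiting moments, whereas our counts tend to infinity when $d\ge2$. The new ingredient is a class of \emph{rigid} quotients of the link group, defined by conditions on meridians and longitudes. Their number stays bounded in probability, and the colorings can be organized over them. In number theory, limit laws for similarly normalized counts were obtained for certain $2$-groups by Alberts and Klys \cite{AK,Kl}.

We do not obtain a closed formula for the law of $W_Q$ in general, nor a rate of convergence.

\subsection{The Contents of this Paper}
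In section 2 we compute averages, possibly twisted by a sign, over braids with a given permutation. In section 3 we rewrite colorings as weighted homomorphisms to finite groups and define rigid groups. Extensions of rigid groups break into steps of two kinds, treated in sections 4 and 5. In section 6 we prove Theorem \ref{main} and Corollary \ref{cor}. In section 7 we compute examples.

\section{From Random Links to Braid Orbits}
\subsection{Established facts}
We use the notation of \cite{DS} and the following facts from it. Let $R$ be a finite quandle, with operation $\qq xy=\varphi_x(y)$. The group $B_n$ acts on $R^n$ by $\sigma_i(\dots,x,y,\dots)=(\dots,\qq xy,x,\dots)$, and the colorings of the closure $\overline\sigma$ are the tuples fixed by $\sigma$. A tuple or coloring is \emph{dominant} if it generates $R$. The orbits, for all $n$, form the monoid $\langle R\mid xy=\qq xy\,x\rangle$. If $e$ is the exponent of $\Inn(R)$, the elements $y^e$ with $y\in R$ are central in this monoid. Finally,
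\begin{equation}\label{mult}
\dim_{R_1\times R_2}=\dim_{R_1}\cdot\dim_{R_2}.
\end{equation}
Let $\As(R)$ be the group with the same presentation. Its abelianization is $\ZZ^{\pi_0(R)}$. We write $G'$ for the commutator subgroup of a group $G$, and put
$$\gamma(R)=|\As(R)'|.$$

Fix a sequence of permutations $w\in S_n$ whose number of cycles $\kappa$ tends to infinity. Limits are taken along this sequence unless we say otherwise. Let $B_n^\circ$ be the intersection of the subgroups of $B_n$ of index at most $n^n$. Choose representatives for the finitely many cosets of $B_n^\circ$ that induce $w$, and let $\sigma$ be uniform among them. Let $L=\overline\sigma$ and $\pi=\pi_1(S^3\setminus L)$. For $n\ge|R|$, the number of $R$-colorings of $L$ has the law of $c_R$ conditioned on $w$.

\subsection{Orbits and signs}
The \emph{type} of $x\in R^n$ is the induced map $\{1,\dots,n\}\to\pi_0(R)$. Its \emph{multidegree} $\nu=(\nu_j)$ lists the sizes of the fibers. A \emph{half twist} is a conjugate of $\sigma_1$. The next lemma is in substance known \cite{FV,Wo,Sh}.

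\begin{lemma}\label{orbits}
For $R\ne\emptyset$ there are constants $C$ and $n_0$ with these properties.
\begin{enumerate}
\item The dominant tuples of any one type form at most $C$ pure braid orbits.
\item If $\min\nu\ge n_0$, they form exactly $\gamma(R)$ such orbits. Moreover, the permutations of the half twists fixing such a tuple generate the stabilizer of its type in $S_n$.
\item For $y\in R^k$, the $B_n$-orbit of a dominant tuple with $\min\nu\ge n_0+k$ contains a tuple beginning with $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be dominant with $\nu_j>e|R|$. Some $y$ in the $j$-th component $R_j$ occurs $e+1$ times. Passing these strands over the others brings $x$ to the form $(y,\dots,y,x')$, with a block of $e$ copies of $y$ and with $x'$ dominant. The block passes over any strand without changing any color. Carrying it once around a strand of color $z$ is a pure braid that replaces $y$ by $\varphi_z^{\pm1}(y)$ and fixes $x'$. So pure braids can change $y$ to any element of $R_j$.

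Two positions of equal color are exchanged by a half twist fixing the tuple. Taking $y$ to be each entry of $x'$ in $R_j$ in turn, we see that half twists fixing $x$ generate all permutations of the positions of type $j$. Hence the tuples of one type in one dominant $B_n$-orbit form boundedly many pure orbits, and only one if $\min\nu>e|R|$.

Let $A_\nu$ be the set of dominant $B_n$-orbits of multidegree $\nu$. By the first paragraph, left multiplication by $y\in R_j$ maps $A_\nu$ onto $A_{\nu+\deg y}$ when $\nu_j\ge e|R|$. This gives (3), and shows that $|A_\nu|$ is bounded. It also shows that all these maps are bijective once $\min\nu$ is large. The group $\As(R)$ is obtained from the monoid by inverting the central element $\prod_yy^e$. So for such $\nu$, the set $A_\nu$ maps bijectively to the set of elements of $\As(R)$ of multidegree $\nu$, which is a coset of $\As(R)'$.
\end{proof}

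\begin{definition}
A \emph{sign} on $R$ is a $\{\pm1\}$-valued invariant $\chi$ of $R$-colored links that is multiplicative under split union and unchanged by an oriented band move between two arcs of the same color in a diagram.
\end{definition}

Signs can be multiplied, and pulled back along morphisms of quandles.

\begin{proposition}\label{mean}
Let $\chi$ be a sign on $R\ne\emptyset$. Then
$$|\pi_0(R)|^{-\kappa}\;\EE\sum_{x\text{ dominant},\ \sigma x=x}\chi(\overline\sigma,x)$$
converges. For $\chi=1$ the limit is $\gamma(R)$, and the expression is bounded independently of $w$.
\end{proposition}
\begin{proof}
A band move joins two unknots of the same color into one, so $\chi=1$ on unlinks. Suppose $\tau$ and $\tau'$ fix $x$. Then $n$ band moves, joining the strands between $\tau$ and $\tau'$ to the closing strands, turn $\overline{\tau\tau'}$ into the split union of $\overline\tau$ and $\overline{\tau'}$. So $\chi_x(\tau)=\chi(\overline\tau,x)$ is a character of the stabilizer of $x$. It is trivial on half twists, and on $B_n^\circ$ for large $n$.

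A pure orbit contributes $0$ to the expectation unless $w$ preserves it. In that case it contributes the average of $\chi_x$ over a coset of the pure stabilizer of a tuple $x$ in it. There are $|\pi_0(R)|^\kappa$ types preserved by $w$. The proportion of them with $\min\nu$ below any fixed bound tends to $0$, and Lemma \ref{orbits}(1) lets us discard these. Each remaining type has $\gamma(R)$ pure orbits, all preserved by $w$.

If $\chi$ is trivial on the pure stabilizers of all tuples, then by Lemma \ref{orbits}(2) each of these orbits contributes $1$. Otherwise, by Lemma \ref{orbits}(3), $\chi_x$ is non-trivial on the pure stabilizer whenever $\min\nu$ is large, and each contributes $0$.
\end{proof}

Since $c_Q^j=c_{Q^j}$, sorting colorings by their image and using \eqref{mult} gives
\begin{equation}\label{moments}
\EE\,(c_Q/d^\kappa)^j\longrightarrow\sum_{R\le Q^j,\ |\pi_0(R)|=d^j}\gamma(R).
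\end{equation}

\section{Quandles, Groups and Weights}
\subsection{Weights}
Let $G$ be a finite group. A \emph{quandle over $G$} is a finite $G$-set $R$ with a map $\varepsilon\colon R\to G$ such that $\varepsilon(gx)=g\varepsilon(x)g^{-1}$ and $\varepsilon(x)x=x$. Its operation is $\qq xy=\varepsilon(x)y$. Every finite quandle $R$ is a quandle over $\Inn(R)$.

Let $(\mathfrak m_i,\mathfrak l_i)$, for $1\le i\le\kappa$, be meridian--longitude pairs in $\pi$. By the peripheral description of the fundamental quandle \cite{Jo,FR}, an $R$-coloring of $L$ is the same as a homomorphism $\phi\colon\pi\to G$ together with elements $x_i\in R$ such that $\varepsilon(x_i)=\phi(\mathfrak m_i)$ and $\phi(\mathfrak l_i)x_i=x_i$.

\begin{definition}
A \emph{weight} on $G$ is a function on $G\times G$ of the form
$$u(m,l)=\delta^{-1}\,|\{x\in R\mid\varepsilon(x)=m,\ lx=x\}|,$$
where $R$ is a quandle over $G$ and $\delta\ge\dim_R$ is a positive integer. Put
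$$u(\phi)=\prod_{i}u(\phi(\mathfrak m_i),\phi(\mathfrak l_i)),\qquad S(G)=\sum_{\phi\colon\pi\twoheadrightarrow G}u(\phi).$$
A pair $(m,l)$, or a homomorphism $\phi$, is \emph{admissible} if its weight is non-zero.
\end{definition}

A weight is invariant under conjugation, and admissible pairs commute.

\begin{lemma}\label{weights}
\begin{enumerate}
\item Restrictions of weights to subgroups, and products of weights on direct products, are weights.
\item If $p\colon G\to G/N$ is a quotient map, then $p_*u(t)=|N|^{-1}\sum_{p(t')=t}u(t')$ is a weight, defined by $R/N$ and the same $\delta$.
\item We have $u\le1$ and $\sum_tu(t)\le|G|$.
\item If $u$ takes only the values $0$ and $1$, then $K_m=\{l\mid u(m,l)=1\}$ is empty or a subgroup containing $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use the preimage of the subgroup under $\varepsilon$, and \eqref{mult}. For (2), $R/N$ is a quotient quandle, so $\dim_{R/N}\le\dim_R$. If a coset $lN$ preserves an $N$-orbit, exactly $|N|$ pairs $(l',x)$ with $l'\in lN$ and $x$ in the orbit satisfy $l'x=x$. This gives the formula. Each fiber $\varepsilon^{-1}(m)$ is a trivial sub-quandle, so it has at most $\delta$ elements. Thus $u\le1$, and the quotient $G\to1$ gives the rest of (3). In (4), a non-empty fiber has exactly $\delta$ elements and $K_m$ is its pointwise stabilizer.
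\end{proof}

From now on subgroups, products and quotients of weighted groups carry these weights. Giving $\Inn(Q)$ the weight defined by $Q$ and $\delta=d$, we have
\begin{equation}\label{decomp}
c_Q/d^\kappa=\sum_{G\le\Inn(Q)}S(G).
\end{equation}

\begin{definition}
A weighted group $G$ is \emph{full} if $\sum_tu(t)=|G|$, that is, if $|R/G|=\delta$. It is \emph{rigid} if it is full and $u$ takes only the values $0$ and $1$. A \emph{projection} $(G,u)\to(H,v)$ is a surjective homomorphism $p$ with $p_*u=v$.
\end{definition}

\begin{lemma}\label{goursat}
Let $D\le G_1\times G_2$ surject onto both factors, so that $D=G_1\times_{\bar G}G_2$ by Goursat's lemma. Then $D$ is full iff the weights $\bar u_1,\bar u_2$ induced on $\bar G$ are equal and rigid. In that case the maps $D\to G_i$ are projections and the $G_i$ are full.
\end{lemma}
\begin{proof}
The total weight of $D$ divided by $|D|$ is $|\bar G|^{-1}\sum_t\bar u_1(t)\bar u_2(t)$. By Lemma \ref{weights}(3), this is $1$ iff both weights are full and each equals $1$ on the support of the other. The push-forward to $G_1$ is $u_1$ times the pull-back of $\bar u_2$, which is then $u_1$.
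\end{proof}

\subsection{Moments and cohomology}
For $\theta\in H^2(G,\QQ/\ZZ)$ and commuting $x,y\in G$, let $\theta(x,y)\in\QQ/\ZZ$ be the commutator of lifts of $x,y$ to the corresponding central extension. Let $H^2_u(G)$ be the group of those $\theta$ that vanish on all admissible pairs.

\begin{proposition}\label{M}
The limit $M(G)=\lim\EE\,S(G)$ exists. If $G$ is full and generated by $\varepsilon(R)$, then
$$M(G)=\gamma(R)=|G'|\,|H^2_u(G)|,$$
and otherwise $M(G)=0$. The limit still exists if the terms of $S(G)$ are multiplied by a sign on $R$ that depends only on $\phi$.
\end{proposition}
\begin{proof}
The number $\delta^\kappa S(G)$ counts the colorings whose image $R_0$ is such that $\varepsilon(R_0)$ generates $G$. Such an $R_0$ is a union of $G$-orbits, and these are its components. It has $\delta$ components exactly when $R_0=R$ and $G$ is full. Now apply Proposition \ref{mean}.

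For the formula (compare \cite{Wo}), the kernel $Z$ of $\As(R)\to G$ is central. By the five-term exact sequence, $Z\cap\As(R)'$ is dual to the group of $\theta$ that pull back to zero on $\As(R)$. These are the $\theta$ for which $\varepsilon$ lifts equivariantly to the central extension. Such a lift exists iff the stabilizer of each $x$ centralizes a lift of $\varepsilon(x)$, that is, iff $\theta\in H^2_u(G)$.
\end{proof}

A product of variables $S(G_i)$ is a sum of variables $S(D)$ with $D\le\prod G_i$, so all its moments converge. We also use the following consequence.
\begin{equation}\label{whp}
\parbox{0.85\textwidth}{If $u$ takes only the values $0$ and $1$, the expected number of admissible homomorphisms $\pi\to G$ whose image is not full tends to $0$.}
\end{equation}

Let $t=(m,l)$ be a commuting pair in a group $H$, and let $V$ be a finite $H$-module with dual $V^*=\Hom(V,\QQ/\ZZ)$. The cocycles and coboundaries on the torus are
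$$Z_t(V)=\{(a,b)\mid a+mb=b+la\},\qquad B_t(V)=\{(v-mv,\,v-lv)\}.$$
Up to sign, the cup product $Z_t(V)\times Z_t(V^*)\to\QQ/\ZZ$ is
$$\langle(a,b),(a',b')\rangle=b'(la)-a'(mb).$$
Poincar\'e duality and the vanishing of the Euler characteristic give
\begin{equation}\label{dual}
|\Lambda|\,|\Lambda^\perp|=|V|^2\qquad\text{for }B_t(V)\le\Lambda\le Z_t(V).
\end{equation}

\begin{lemma}\label{comm}
Let $N_1,N_2$ be commuting normal subgroups of a group $D$, and $\theta\in H^2(D,\QQ/\ZZ)$. If $(m,l)$ and $(a_im,b_il)$ are commuting pairs with $a_i,b_i\in N_i$, then
\begin{multline*}
\theta(a_1a_2m,b_1b_2l)-\theta(a_1m,b_1l)-\theta(a_2m,b_2l)+\theta(m,l)\\
=\theta(\qq l{a_1},b_2)-\theta(\qq m{b_1},a_2).
\end{multline*}
\end{lemma}
\begin{proof}
In the central extension, denoting lifts by the same letters,
\begin{align*}
a_1a_2m\cdot b_1b_2l&=\theta(a_2,\qq m{b_1})\cdot(a_1\,\qq m{b_1})(a_2\,\qq m{b_2})\,ml,\\
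b_1b_2l\cdot a_1a_2m&=\theta(b_2,\qq l{a_1})\cdot(b_1\,\qq l{a_1})(b_2\,\qq l{a_2})\,lm.
\end{align*}
The ratio of $a_i\,\qq m{b_i}$ to $b_i\,\qq l{a_i}$ is the central element $\theta(a_im,b_il)-\theta(m,l)$.
\end{proof}

\section{Non-linear Steps}
In this section and the next, $H$ is rigid and $\Omega$ is its set of admissible pairs.

\begin{definition}
A projection $p\colon G\to H$ with kernel $N\ne1$ is a \emph{step} if no quotient $G/N_0$ with $1\ne N_0\subsetneq N$ is rigid. For $t\in\Omega$, let $\Phi_t$ be the set of admissible pairs over $t$. The step is \emph{linear} if $G$ is rigid, $N$ is abelian, and each $\Phi_t$ is a coset of a subgroup $\Lambda_t\le Z_t(N)$. For an admissible surjection $\psi\colon\pi\to H$, put
$$S_p(\psi)=\sum_{\phi\colon\pi\twoheadrightarrow G,\ p\phi=\psi}u(\phi).$$
\end{definition}

Sums over $\psi$ always run over admissible surjections. The trivial group with weight $1$ is rigid, so every full group has a chain of steps $G=G_r\to\dots\to G_0=1$. Write $G^{[k]}$ for the $k$-th fiber power of $G$ over $H$.

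\begin{lemma}\label{expo}
If $p$ is not linear, there is $C$ with $M(G^{[k]})\le C^k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Let $\theta\in H^2_u(G^{[k]})$. We claim that its commutator pairing between two different factors of $N^k$ is zero. Let $N_0$ and $N_1$ be the left and right kernels of this pairing. They are normal in $G$, and $V=N/N_0$ is an $H$-module with dual $N/N_1$.

Fix $t\in\Omega$ and a base point in $\Phi_t$. The images of $\Phi_t$ in $G/N_0$ and $G/N_1$ become subsets $X\subseteq Z_t(V)$ and $X'\subseteq Z_t(V^*)$ containing the coboundaries. By Lemma \ref{comm} they are orthogonal. The weight of $G/N_0$ is at most $1$ and has sum $|V|$ on $X$. So $|X|\ge|V|$, and likewise $|X'|\ge|V|$. By \eqref{dual}, $X$ is a subgroup of order $|V|$, on which the weight is $1$. Hence $G/N_0$ is rigid. If $N_0=1$, the step would be linear. So $N_0=N$, as claimed.

The restriction of $\theta$ to $N^k$ therefore has at most $|H^2(N,\QQ/\ZZ)|^k$ possible values. By the Hochschild--Serre spectral sequence, the kernel of restriction has order at most $|H^2(H,\QQ/\ZZ)|\cdot|H^1(H,\Hom(N,\QQ/\ZZ))|^k$. Apply Proposition \ref{M}.
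\end{proof}

\begin{proposition}\label{tame}
Let $p$ be a non-linear step and $M_j=\lim\EE\sum_\psi S_p(\psi)^j$. There is $C$ with $M_j\le(Cj)^j$ for all $j\ge1$. If $G$ is not rigid, then $M_j=M(G^{[j]})$.
\end{proposition}
\begin{proof}
We have $M_j=\sum M(D)$, over the full $D\le G^{[j]}$ that surject onto every factor. By Lemma \ref{goursat}, the map from $D$ to its image in any set of coordinates is a projection onto a full group.

Choose a maximal set of coordinates, say $k$ of them, on which the image of $D$ is all of $G^{[k]}$. Adjoin one more coordinate. The image is a fiber product of $G^{[k]}$ and $G$ over a rigid quotient $G/N_0$ with $N_0\subsetneq N$. So $N_0=1$, the group $G$ is rigid, and the new coordinate is given by a projection $h\colon G^{[k]}\to G$ over $H$. This proves the last assertion.

We claim that $h$ factors through a single coordinate. Assume $k\ge2$, and let $h_a\colon N\to N$ be the restriction of $h$ to the $a$-th factor. Omitting the $a$-th coordinate, Lemma \ref{goursat} shows that $G/h_a(N)$ is rigid. So $h_a$ is trivial or bijective. Suppose $h_a$ and $h_b$ are bijective with $a\ne b$. Their images commute, so $N$ is abelian. A base point identifies $\Phi_t$ with a subset $X\ni0$ of $Z_t(N)$. As $h(\Phi_t^k)\subseteq\Phi_t$, we get $|h_aX+h_bX|\le|X|$. Hence $h_aX=h_bX=h_aX+h_bX$, so $X$ is a subgroup and $p$ is linear. This contradiction proves the claim.

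Thus each remaining coordinate is an automorphism of $G$ applied to a chosen one. There are at most $(1+j|\Aut(G)|)^j$ groups $D$. Each is isomorphic, with its weight, to some $G^{[k]}$ with $k\le j$, and Lemma \ref{expo} applies.
\end{proof}

\begin{proposition}\label{integer}
For every weighted group $G$, the distance from $S(G)$ to $\ZZ$ tends to $0$ in probability.
\end{proposition}
\begin{proof}
We may assume that $M(G)>0$ and that $G$ is not rigid. Choose a step $p\colon G\to H$. By Cauchy--Schwarz, $M_j^2\le M_{j-1}M_{j+1}$, so all $M_j$ are positive. Hence $M_j=\gamma(R^{[j]})$ for $j\ge1$, where $R^{[j]}$ is the fiber power of $R$ over $H$. Since $R^{[j+1]}\to R^{[j]}$ is onto, $M_{j+1}/M_j$ is an integer. These integers are non-decreasing, and bounded by Lemma \ref{expo}, so they are eventually equal to some $\lambda$. For large $j$,
$$\lim\EE\sum_\psi S_p(\psi)^j\,(S_p(\psi)-\lambda)^2=M_{j+2}-2\lambda M_{j+1}+\lambda^2M_j=0.$$
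So with high probability every $S_p(\psi)$ is close to $0$ or $\lambda$. Their sum is $S(G)$, and their number $S(H)$ is bounded in probability.
\end{proof}

\begin{proposition}\label{minimal}
Suppose $R$ has $d\ge1$ components and every proper sub-quandle has fewer. Then $c_R/d^\kappa\to\gamma(R)$ in probability.
\end{proposition}
\begin{proof}
We may assume that $R$ is not trivial. Give $G=\Inn(R)$ the weight defined by $R$ and $d$. No proper subgroup is full, so it suffices to treat $S(G)$.

If $G/N$ is rigid, a non-empty fiber of $R/N\to G/N$ is a trivial quandle with $d$ elements. Its preimage has at least $d$ components, so it is all of $R$. Thus $\varepsilon$ is constant modulo $N$. In particular $G$ is not rigid. For a step $p\colon G\to H$, the group $H$ is generated by this constant value, there is exactly one $\psi$, and $R^{[j]}=R^j$. As in the previous proof,
$$\lim\EE\,S(G)^j=\gamma(R^j)\le C^j.$$

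Let $Z$ be the kernel of $\As(R^2)'\to\As(R)'\times\As(R)'$. For $a<b\le j$, let $\iota_{ab}\colon R^2\to R^j$ use the coordinates $a,b$ and fill the others with a fixed element. Its composite with the projection to any other pair of coordinates factors through one of the two projections $R^2\to R$, and so kills $Z$. Hence $(z_{ab})\mapsto\prod\iota_{ab}(z_{ab})$ is injective on $Z^{\binom j2}$, and $|Z|^{\binom j2}\le C^j$ for all $j$. So $Z=1$ and $\gamma(R^2)\le\gamma(R)^2$. The variance of $S(G)$ therefore tends to $0$.
\end{proof}

\section{Linear Steps}
\subsection{Modules with local conditions}
\begin{definition}
An \emph{$\Omega$-module} is a finite $H$-module $V$ with subgroups $B_t(V)\le\Lambda_t\le Z_t(V)$ of order $|V|$, for $t\in\Omega$, such that
$$|\Lambda_t\cap Z_t(V_0)|\le|V_0|$$
for every submodule $V_0$. We call $V_0$ \emph{balanced} if equality holds for all $t$. We call $V\ne0$ \emph{simple} if only $0$ and $V$ are balanced. A \emph{morphism} is an $H$-linear map that respects the $\Lambda_t$.
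\end{definition}

Conditions of a similar kind on submodules occur in Smith's work on Selmer groups \cite{Sm}.

The kernel $V$ of a linear step $G\to H$ is a simple $\Omega$-module, because the non-zero weights of $G/V_0$ over $t$ equal $|\Lambda_t\cap Z_t(V_0)|/|V_0|$. The pull-back of a linear step along a projection of rigid groups is again a linear step. The group $V\rtimes H$ is the quotient of $G^{[2]}$ by the diagonal copy of $V$. It is rigid, and its admissible pairs are the $(am,bl)$ with $(m,l)\in\Omega$ and $(a,b)\in\Lambda_{(m,l)}$.

\begin{lemma}\label{schur}
\begin{enumerate}
\item Kernels and images of morphisms are balanced. So a non-zero morphism between simple $\Omega$-modules is an isomorphism, and the endomorphisms of a simple one form a finite field $\FF_q$.
\item If $V$ is simple, so is $V^*$ with the subgroups $\Lambda_t^\perp$.
\item Let $E\to H$ be a fiber product of linear steps, with kernel $U=\bigoplus V_j$. Let $D\subsetneq E$ be a full subgroup mapping onto $H$. Then every $t\in\Omega$ has an admissible lift in $D$. Moreover, for some $j$ there is a morphism $h\colon U\to V_j$ that is the identity on $V_j$ and kills $D\cap U$.
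\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a morphism $h$ with source $V$,
$$|V|=|\Lambda_t\cap Z_t(\ker h)|\cdot|h\Lambda_t|\le|\ker h|\cdot|hV|=|V|,$$
so both factors attain their bounds. A finite division ring is a field.

(2) The group $\Lambda_t^\perp\cap Z_t((V/V_0)^*)$ is the annihilator of the image of $\Lambda_t$ in $Z_t(V/V_0)$. By \eqref{dual}, its order is $|V/V_0|\cdot|\Lambda_t\cap Z_t(V_0)|/|V_0|$.

(3) Put $U_0=D\cap U$. The push-forward to $H$ of the weight of $D$ has value $|\Lambda_t\cap Z_t(U_0)|/|U_0|$ at $t$ if $t$ lifts admissibly to $D$, and $0$ otherwise. Fullness forces this to be $1$ on all of $\Omega$, so $U_0$ is balanced. Enlarge it to a maximal proper balanced submodule $U_1$. Then $U/U_1$, with the images of the $\Lambda_t$, is simple. Some $V_j\to U/U_1$ is non-zero, hence an isomorphism, and this defines $h$.
\end{proof}

Let $V$ be the kernel of a linear step, with field $\FF_q$. For an admissible $\psi\colon\pi\to H$, not necessarily onto, let $Z(\psi,V)$ be the space of cocycles $\pi\to V$ that define admissible lifts of $\psi$ to $V\rtimes H$. Let $Z(H,V)$ be the space of cocycles $H\to V$ whose restriction to each $t\in\Omega$ lies in $\Lambda_t$, and define $Z(H,V^*)$ likewise. Put
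$$a_V(\psi)=\dim_{\FF_q}Z(\psi,V),\qquad h_V=\dim_{\FF_q}Z(H,V),\qquad b_V=a_V-h_V.$$
Then $b_V(\psi)\ge0$ when $\psi$ is onto. The admissible lifts of $\psi$ to $G$, if there are any, form a torsor under $Z(\psi,V)$.

Let $\Alt(V)$ be the group of commutator forms on $V$ of classes in $H^2_u(V\rtimes H)$. Each such form is a morphism $V\to V^*$. To see this, pull the class back along the addition map $(V\oplus V)\rtimes H\to V\rtimes H$ and apply Lemma \ref{comm}.

\begin{definition}
A biadditive form $\omega$ on an $\FF_q$-space is \emph{compatible} if $\omega(\lambda x,y)=\omega(x,\lambda y)$ for all $\lambda\in\FF_q$. The module $V$ is \emph{symplectic} if $\Alt(V)$ contains a non-zero compatible form.
\end{definition}

By Lemma \ref{schur}, $|\Alt(V)|\le q$, and $\Alt(V)=0$ unless $V\simeq V^*$. Furthermore,
\begin{equation}\label{unitary}
|\Alt(V)|\le q^{1/2}\qquad\text{if $V$ is not symplectic.}
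\end{equation}
Indeed, suppose $0\ne\omega\in\Alt(V)$. Taking adjoints for $\omega$ is then a non-trivial automorphism of $\FF_q$. Every other form is $\omega(\lambda\,\cdot,\cdot)$, and skew-symmetry forces $\lambda$ to be fixed by this automorphism.

Write $(b)_{k,q}=\prod_{0\le j<k}(q^b-q^j)$.

\begin{proposition}\label{summable}
Let $V_1,\dots,V_r$ be pairwise non-isomorphic kernels of linear steps onto $H$, with fields $\FF_{q_i}$. Let $\epsilon_i=2$ if $V_i$ is symplectic and $\epsilon_i=1$ otherwise. For $k=(k_1,\dots,k_r)$ put
$$T_k=\lim\EE\sum_\psi\prod_i(b_{V_i}(\psi))_{k_i,q_i}.$$
Then $\sum_kT_k\prod_iq_i^{-\epsilon_ik_i(k_i+1)/2}<\infty$.
\end{proposition}
\begin{proof}
Let $U=\bigoplus V_i^{k_i}$. An admissible lift of $\psi$ to $U\rtimes H$ consists of $k_i$ elements of $Z(\psi,V_i)$ for each $i$. If the lift is onto, these are linearly independent modulo $Z(H,V_i)$. If its image is full and proper, they are not. Indeed, the morphism of Lemma \ref{schur}(3) gives a non-trivial linear combination that descends to a cocycle on $H$, and this lies in $Z(H,V_i)$ because every $t\in\Omega$ lifts admissibly to the image. By \eqref{whp},
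\begin{equation}\label{Tk}
T_k\cdot|Z(H,U)|=M(U\rtimes H).
\end{equation}

We bound the right side by Proposition \ref{M}. A class in $H^2(U\rtimes H,\QQ/\ZZ)$ that is trivial on $H$ and has trivial commutator form on $U$ is $\eta\cup z$, where $\eta\in H^1(H,U^*)$ and $z\colon U\rtimes H\to U$ is the tautological cocycle. It lies in $H^2_u$ iff $\eta$ restricts into every $\Lambda_t^\perp$. Also $|(U\rtimes H)'|=|H'|\,|[H,U]|$, and $|[H,U]|$ is the number of coboundaries $H\to U^*$. Hence
$$M(U\rtimes H)\le C\,|Z(H,U^*)|\,|\Alt(U)|,$$
with $C$ independent of $k$. A form in $\Alt(U)$ restricts to an element of $\Alt(V_i)$ on each summand $V_i$. By Lemma \ref{comm}, it pairs two different summands $V_i,V_j$ through a morphism $V_i\to V_j^*$. Therefore
$$T_k\le C\prod_i\left(q_i^{h_{V_i^*}-h_{V_i}}|\Alt(V_i)|\right)^{k_i}\prod_{V_i\simeq V_i^*}q_i^{\binom{k_i}2}\prod_{i<j,\ V_j\simeq V_i^*}q_i^{k_ik_j}.$$
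Using \eqref{unitary}, our series is bounded by a product of series of four kinds:
$$\begin{array}{ll}
\sum_kq^{-k(k+1)/2+O(k)}&\text{if $V_i^*$ is not in the list,}\\[3pt]
\sum_kq^{-k/2}&\text{if $V_i$ is self-dual and not symplectic,}\\[3pt]
\sum_kq^{-k(k+1)/2}&\text{if $V_i$ is symplectic,}\\[3pt]
\sum_{k,k'}q^{-(k-k')^2/2+(h_{V_j}-h_{V_i})(k-k')-(k+k')/2}&\text{for a dual pair $V_i,V_j$.}
\end{array}$$
All four converge.
\end{proof}

\subsection{Parity}
In the symplectic case the series needs the exponent $\epsilon_i=2$. To use it, we need control of $a_V$ modulo $2$. The quadratic form below is modeled on those of \cite{PR,SW}, and the argument with three Lagrangians is from \cite{KMR}.

\begin{proposition}\label{parity}
Let $V$ be symplectic, and let $R$ be a quandle defining the weight of $H$. Assign $(-1)^{a_V(\psi)}$ to an $R$-colored link with associated homomorphism $\psi$. This is a sign on $R$.
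\end{proposition}
\begin{proof}
Choose $\theta\in H^2_u(V\rtimes H)$ whose commutator form $\omega$ on $V$ is non-zero and compatible. We may assume $\theta|_H=0$. Since $\omega\colon V\to V^*$ is an isomorphism of $\Omega$-modules, each $\Lambda_t$ is its own annihilator.

Dimensions are over $\FF_q$. A space with a non-degenerate compatible alternating form has even dimension. Indeed, each line $\ell$ is isotropic: by skew-symmetry if $q$ is odd, and because every scalar is a square if $q$ is even. One then inducts on $\ell^\perp/\ell$.

\emph{Local conditions.} Let $(m,l)\in\Omega$. In the notation of Lemma \ref{weights}(4) for $V\rtimes H$, put $A=\{a\in V\mid K_{am}\ne\emptyset\}$ and $A'=V\cap K_m$. Then $\Lambda_{(m,1)}=A\times A'$. So $A,A'$ are subspaces with $|A||A'|=|V|$ and $\omega(A,A')=0$. The first projection $\Lambda_{(m,l)}\to A$ has kernel $A'$, so it is onto by counting.

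The space $V_0=A\cap A'$ is fixed by $m$. Pushing the weight of the subgroup $V_0\times\langle m\rangle$ forward to $\langle m\rangle$ gives the value $|V_0|$ at $(m,1)$. So $V_0=0$ by Lemma \ref{weights}(3). Hence $V$ is the orthogonal direct sum of $A$ and $A'$, and $\dim A$ is even.

\emph{A quadratic form.} For a closed oriented surface $\Sigma$ and a homomorphism $\pi_1\Sigma\to H$, a class $z\in H^1(\Sigma,V)$ gives a conjugacy class of homomorphisms to $V\rtimes H$. Let $\mathfrak q(z)$ be the integral of the pull-back of $\theta$. Then
$$\beta(z,z'):=\mathfrak q(z+z')-\mathfrak q(z)-\mathfrak q(z')=\int_\Sigma z\cup_\omega z'.$$
Indeed, the two sides come from classes on $(V\oplus V)\rtimes H$ that have the same commutator form on $V\oplus V$ and vanish on both subgroups $V\rtimes H$. Their difference has the form $\eta_1\cup z+\eta_2\cup z'$, and restriction to these subgroups shows that both terms vanish. Thus $\beta$ is perfect and compatible.

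Call a subspace $X$ \emph{Lagrangian} if $X=X^\perp$ and $\mathfrak q|_X=0$. Three Lagrangians satisfy
\begin{equation}\label{three}
\dim(X_0\cap X_1)+\dim(X_0\cap X_2)+\dim(X_1\cap X_2)\equiv\dim X_1\pmod2.
\end{equation}
To see this, consider the form $(x_1+x_2,\,y_1+y_2)\mapsto\beta(x_1,y_2)$ on $X_0\cap(X_1+X_2)$. It is well defined, compatible and alternating. The annihilator of this space is $X_0+(X_1\cap X_2)$, so the radical of the form is $(X_0\cap X_1)+(X_0\cap X_2)$. The radical has even codimension, and counting dimensions gives \eqref{three}.

\emph{Band moves.} Cocycles on a free product are pairs of cocycles, so $a_V$ is additive under split union. A band move or its inverse joins two components $K,K'$ of a link $L_1$ into a component $K''$ of a link $L_2$. Let $\psi_1,\psi_2$ be the homomorphisms of the two colorings. A neighborhood of $K\cup K'$ and the band is $F\times[-1,1]$, where $F$ is a pair of pants and $K,K',K''$ are parallel to its boundary curves. Let $\Sigma$ be the genus $2$ boundary of this neighborhood. Let $Y$ be the exterior of the neighborhood and of the other components. The $\psi_i$ agree on $\pi_1Y$.

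Let $X_0\le H^1(\Sigma,V)$ consist of the restrictions of classes on $Y$ that satisfy the conditions $\Lambda_t$ on the boundary tori. By Poincar\'e duality, the image of $H^1(Y,V)$ in $H^1(\partial Y,V)$ is its own annihilator. So is each $\Lambda_t$, and hence so is $X_0$. The form $\mathfrak q$ vanishes on $X_0$, because $\Sigma$ is homologous in $Y$ to a sum of these tori. Thus $X_0$ is Lagrangian.

Let $Y_1$ and $Y_2$ be the exteriors of $K\cup K'$ and of $K''$ in $F\times[-1,1]$. Their fundamental groups are $\ZZ^2*\ZZ^2$ and $\ZZ^2*\ZZ$, with each $\ZZ^2$ peripheral, and $\pi_1\Sigma$ surjects onto both. So the cocycles on $\pi_1Y_i$ satisfying the conditions $\Lambda_t$ form a space $\widetilde X_i$ of $|V|^2$ cocycles on $\pi_1\Sigma$, containing the coboundaries. Its image $X_i$ in $H^1(\Sigma,V)$ has order $|V|\,|H^0(\Sigma,V)|=|H^1(\Sigma,V)|^{1/2}$. As before $\mathfrak q$ vanishes on it, so $X_i$ is Lagrangian.

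By van Kampen's theorem, $Z(\psi_i,V)$ consists of the cocycles on $\pi_1Y$ that satisfy the conditions on the tori and restrict into $\widetilde X_i$. So by \eqref{three},
$$a_V(\psi_1)-a_V(\psi_2)=\dim(X_0\cap X_1)-\dim(X_0\cap X_2)\equiv\dim\widetilde X_1-\dim(\widetilde X_1\cap\widetilde X_2).$$
The double of $F\times[-1,1]$ is the open book with page $F$ and trivial monodromy. The exterior of its binding is $Y_1\cup_\Sigma Y_2\simeq F\times S^1$, whose peripheral pairs map to $(m,l)$, $(m,l')$ and $(m,ll')$. An element of $\widetilde X_1\cap\widetilde X_2$ is a cocycle on $F\times S^1$ that is admissible on all three tori. The third condition follows from the first two, because each non-empty $K_{am}$ is a group. So $|\widetilde X_1\cap\widetilde X_2|=|A||A'|^2$, while $|\widetilde X_1|=|A|^2|A'|^2$. The difference of dimensions is $\dim A$, which is even.
\end{proof}

\section{From Moments to the Limit Law}
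\begin{proposition}\label{onestep}
Let $H$ be rigid. Let $p_i\colon G_i\to H_i$ be finitely many steps, and let $f_i\colon H\to H_i$ be projections. For every bounded continuous function $g$, the expectation of $\sum_\psi g\big((S_{p_i}(f_i\psi))_i\big)$ converges.
\end{proposition}
\begin{proof}
Let $y(\psi)$ be the vector of the $S_{p_i}(f_i\psi)$ with $p_i$ not linear. For linear $p_i$, let $E_i\to H$ be its pull-back, with kernel $V_i$. Let $b(\psi)$ list the $b_V(\psi)$, with one $V$ from each isomorphism class of the $V_i$.

\emph{The measures $\EE\sum_\psi\delta_{(y(\psi),b(\psi))}$ converge weakly.} Call a \emph{test function} any polynomial in $y$, in the $q^{b_V}$, and in the $(-1)^{b_V}$ for symplectic $V$. Its sum over $\psi$ is a linear combination of variables $S(D)$, possibly twisted by the signs of Proposition \ref{parity}. Here $D$ runs over subgroups of products of copies of $H$, the $G_i$ and the $V\rtimes H$. By Proposition \ref{M}, the integrals of test functions converge. So the measures are tight, and any two subsequential limits $\rho,\rho'$ agree on test functions. We must show $\rho=\rho'$.

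We have
$$\sum_\psi S_{p_i}(f_i\psi)^j\le S(H)\Big(\sum_{\psi_i\colon\pi\twoheadrightarrow H_i}S_{p_i}(\psi_i)^{2j}\Big)^{1/2}.$$
By Cauchy--Schwarz and Proposition \ref{tame}, each coordinate of $y$ has $j$-th moment at most $(Cj)^j$. So $y$ has an exponential moment for $\rho+\rho'$. By Cauchy--Schwarz it also has one for $|P|(\rho+\rho')$, where $P(b)$ is any test function. The $y$-marginal of $P(\rho-\rho')$ thus has an analytic Fourier transform and vanishing moments, so it is zero. Hence $\rho$ and $\rho'$ agree on $g_0(y)P(b)$ for every bounded measurable $g_0$.

As in \cite{FK}, we use $q$-binomial inversion. For integers $b,b_0\ge0$,
\begin{equation}\label{inversion}
\mathbf 1_{b=b_0}=\sum_{k\ge b_0}(-1)^{k-b_0}q^{\binom{k-b_0}2}\gauss k{b_0}_q\frac{(b)_{k,q}}{|\mathrm{GL}_k(\FF_q)|}.
\end{equation}
For fixed $b_0$, the $k$-th term is $O\big(q^{-k(k+1)/2}(b)_{k,q}\big)$. For symplectic $V$ we instead apply \eqref{inversion} to $\lfloor b/2\rfloor$, $\lfloor b_0/2\rfloor$ and $q^2$, and multiply by $(1+(-1)^{b-b_0})/2$. The terms are again test functions. They are $O\big(q^{-k(k+1)}(b)_{k,q}\big)$, because $(\lfloor b/2\rfloor)_{k,q^2}\le(b)_{k,q}$.

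Multiply these expansions over all $V$. By Proposition \ref{summable}, the indicator of any value of the vector $b$ is a series of test functions that converges absolutely in $L^1(\rho+\rho')$. Hence $\rho=\rho'$.

\emph{The same holds when $\psi$ is required to lift admissibly to $E_i$ for all $i$ in a given set $I$.} Call a homomorphism over $H$ \emph{good} if it preserves admissible pairs. Choose $J\subseteq I$ minimal such that the fiber product $E_J$ of the $E_j$, $j\in J$, has a good map to every $E_i$ with $i\in I$. Then $\psi$ lifts admissibly to all these $E_i$ iff it does so to $E_J$. In that case it has $\prod_{j\in J}|Z(\psi,V_j)|$ admissible lifts to $E_J$, and this number is a function of $b(\psi)$.

No proper full subgroup $D$ of $E_J$ maps onto $H$. Otherwise take $j$ and $h$ from Lemma \ref{schur}(3). The subgroup $D\cdot\ker h$ maps isomorphically to $E_{J\setminus\{j\}}$. Since $\ker h$ is balanced, both groups have $|\ker h|$ admissible pairs over each $t\in\Omega$. So the inverse is a good map $E_{J\setminus\{j\}}\to E_J$, contrary to minimality.

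By \eqref{whp}, lifts to $E_J$ that are not onto are therefore negligible. The restricted measure is thus, up to $o(1)$, the measure of $(y,b)$ formed with $E_J$ in place of $H$, divided by $\prod_{j\in J}|Z(\psi,V_j)|$. It converges by the first part, applied to $E_J$.

\emph{Conclusion.} Let $e_i(\psi)\in\{0,1\}$ indicate whether $\psi$ lifts admissibly to $E_i$. By inclusion--exclusion over $I$, the measures of $(y,b,(e_i))$ converge. For linear $p_i$, the homomorphism $f_i\psi$ has $e_i|Z(\psi,V_i)|$ admissible lifts to $G_i$. By \eqref{whp} we may ignore those whose image is not full. By Lemma \ref{schur}(3), a proper full image is a complement of $V_i$, and each full complement is the image of exactly one admissible lift. So with probability tending to $1$, every $S_{p_i}(f_i\psi)$ equals $e_i|Z(\psi,V_i)|$ minus a constant. The exceptional event is negligible because $\EE\,S(H)^2$ is bounded.
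\end{proof}

\begin{theorem}\label{joint}
For any finite family of weighted groups $G$, the vector $(S(G))_G$ converges in distribution.
\end{theorem}
\begin{proof}
If $G$ is not full then $S(G)\to0$. So assume that every $G$ is full and non-trivial, and choose a chain of steps for each. Let $\mathcal H$ be the finite family of rigid groups that occur as targets of these steps. For rigid $H$ and $\bar G\in\mathcal H$, let $\mathcal P(H,\bar G)$ be the set of projections $H\to\bar G$.

Call $H$ \emph{reduced} if these projections, over all $\bar G\in\mathcal H$, separate its elements. Its weight is then the restriction of the product weight, since the latter is at least as large and has sum at most $|H|$. Call an admissible surjection $\psi\colon\pi\to H$ \emph{complete} if every admissible surjection $\pi\to\bar G$ with $\bar G\in\mathcal H$ is $f\psi$ for some $f\in\mathcal P(H,\bar G)$.

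Let $H_L$ be the image of $\pi$ under the product of all admissible surjections onto members of $\mathcal H$. A pair $(H,\psi)$ with $H$ reduced and $\psi$ complete is uniquely isomorphic to $H_L$ with its surjection. Conversely, if $H_L$ is full then it is such a pair, by Lemma \ref{goursat}. The number $\sum_{\bar G}S(\bar G)$ of factors is bounded in probability. So by \eqref{whp}, for each $\eta>0$ there is a finite set $\mathcal F$ of pairwise non-isomorphic reduced groups such that, eventually, $H_L$ is isomorphic to a member of $\mathcal F$ with probability at least $1-\eta$.

For continuous $g$ with $|g|\le1$, it follows that $\EE\,g((S(G))_G)$ is eventually within $\eta$ of
\begin{equation}\label{assemble}
\sum_{H\in\mathcal F}\frac1{|\Aut(H)|}\,\EE\sum_{\psi\colon\pi\twoheadrightarrow H}\mathbf 1_{\psi\text{ complete}}\cdot g((S(G))_G),
\end{equation}
where automorphisms preserve the weight. By induction along the chains, $\psi$ is complete iff
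$$S_p(f\psi)=|\{f_1\in\mathcal P(H,\bar G_1)\mid pf_1=f\}|$$
for each chosen step $p\colon\bar G_1\to\bar G_0$ between members of $\mathcal H$ and each $f\in\mathcal P(H,\bar G_0)$. The left sides are integers. If $\psi$ is complete and $p\colon G\to\bar G$ is the top step of the chain of $G$, then $S(G)=\sum_{f\in\mathcal P(H,\bar G)}S_p(f\psi)$. So each summand in \eqref{assemble} is a bounded continuous function of finitely many variables $S_p(f\psi)$. By Proposition \ref{onestep}, \eqref{assemble} converges.

As $\eta$ was arbitrary, $\EE\,g((S(G))_G)$ converges. The vector is tight, so it converges in distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{decomp} and Theorem \ref{joint}, $c_Q/d^\kappa$ converges in distribution along our sequence of permutations, jointly for finitely many $Q$. Interleaving two sequences shows that the limit $W_Q$ does not depend on the sequence. It is an integer by Proposition \ref{integer}. Choose $R\le Q$ minimal with $d$ components. Since $c_Q\ge c_R$, Proposition \ref{minimal} gives $W_Q\ge\gamma(R)\ge1$. The moments are bounded independently of $w$, so they converge to those of $W_Q$, which are given by \eqref{moments}.

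Convergence along every sequence means that convergence is uniform in $w$ as $\kappa\to\infty$. Under $\mu$ the permutation is uniform in $S_n$, and $\kappa\to\infty$ in probability. Averaging over $w$ gives the unconditioned statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $z=d^s\ge1$. Then
$$\int\limits_{\widehat{B_n}}c_Q^{\,s}\,d\mu=\frac1{n!}\sum_{w\in S_n}z^{\kappa(w)}\,\EE\big[(c_Q/d^\kappa)^s\mid w\big].$$
The conditional expectation is bounded, and tends to $\EE[W_Q^s]$ uniformly as $\kappa\to\infty$. Permutations with bounded $\kappa$ contribute $o(1)$. Finally,
$$\frac1{n!}\sum_wz^{\kappa(w)}=\binom{n+z-1}n\sim\frac{n^{z-1}}{\Gamma(z)}.$$

For $d\ge2$, the difference $\log_dc_Q-\kappa$ is bounded in probability, because $1\le W_Q<\infty$. By Goncharov's classical theorem on cycles of random permutations, $(\kappa-\log n)/\sqrt{\log n}$ tends to a standard Gaussian. Independence holds because the conditional limit law does not depend on $w$.
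\end{proof}

\section{Examples and Computations}
\subsection{The Quaternion Quandle}
Let $Q=\{\pm i,\pm j,\pm k\}$ under conjugation in the quaternion group. It has three components, and every proper sub-quandle lies in one of them. So $d=3$, although no trivial sub-quandle has three elements. Here $\Inn(Q)=(\ZZ/2)^2$ and every admissible pair generates a cyclic group, so $\gamma(Q)=2$. By Proposition \ref{minimal}, $W_Q=2$. A random link therefore has $(2+o(1))3^\kappa$ colorings. By contrast, an unknot together with $\kappa-1$ of its meridians has only $3\cdot2^\kappa$.

\subsection{Dihedral Quandles}
These examples recover a familiar law. Let $Q=D_p$ with $p$ an odd prime, or let $Q=D_4$ and $p=2$. Then $d=1$ and $d=2$ respectively. In both cases $\Inn(Q)=\FF_p\rtimes H$ with $H=\ZZ/2$. The admissible pairs are the $(m,l)$ with $m\notin\FF_p$ and $l\in\langle m\rangle$, and $\Inn(Q)\to H$ is a linear step with kernel $V=\FF_p$.

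There is a single $\psi$, and $h_V=1$, so $c_Q/d^\kappa=p^{1+b_V}$. Proposition \ref{M} gives $M(V^k\rtimes H)=p^{k(k+1)/2}$, so $T_k=p^{k(k-1)/2}$ by \eqref{Tk}. Now \eqref{inversion} and Euler's product formula give
$$\mathbb P\big(W_Q=p^{1+b}\big)=\prod_{i\ge1}(1+p^{-i})^{-1}\prod_{i=1}^b(p^i-1)^{-1}.$$
This is the limit law of the corank of a random symmetric matrix over $\FF_p$. The mean of $W_Q$ is $2p$, in agreement with the values $P_{D_3}=6$ and $P_{D_4}=4x$ found in \cite{DS}.

\begin{thebibliography}{KMR}
\bibitem[AK]{AK} B. Alberts, J. Klys, \emph{The distribution of $H_8$-extensions of quadratic fields}, arXiv:1611.05595.
\bibitem[BM]{BM} A. Bianchi, J. Miller, \emph{Polynomial stability of the homology of Hurwitz spaces}, arXiv:2303.11194.
\bibitem[DS]{DS} A. Davis, T. M. Schlank, \emph{The Hilbert polynomial of quandles and colorings of random links}, arXiv:2304.08314.
\bibitem[DT]{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).
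\bibitem[FK]{FK} \'E. Fouvry, J. Kl\"uners, \emph{Cohen--Lenstra heuristics of quadratic number fields}, in Algorithmic Number Theory (ANTS VII), Springer, 2006.
\bibitem[FR]{FR} R. Fenn, C. Rourke, \emph{Racks and links in codimension two}, J. Knot Theory Ramifications 1 (1992).
\bibitem[FV]{FV} M. Fried, H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991).
\bibitem[Jo]{Jo} D. Joyce, \emph{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra 23 (1982).
\bibitem[Kl]{Kl} J. Klys, \emph{Moments of unramified 2-group extensions of quadratic fields}, arXiv:1710.00793.
\bibitem[KMR]{KMR} Z. Klagsbrun, B. Mazur, K. Rubin, \emph{Disparity in Selmer ranks of quadratic twists of elliptic curves}, Ann. of Math. 178 (2013).
\bibitem[LL]{LL} A. Landesman, I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.
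\bibitem[PR]{PR} B. Poonen, E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012).
\bibitem[Se]{Se} B. Seguin, \emph{Counting components of Hurwitz spaces}, arXiv:2409.18246.
\bibitem[Sh]{Sh} M. Shusterman, \emph{The tamely ramified geometric quantitative minimal ramification problem}, arXiv:2211.16983.
\bibitem[Sm]{Sm} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families II}, arXiv:2207.05143.
\bibitem[SW]{SW} W. Sawin, M. M. Wood, \emph{Finite quotients of 3-manifold groups}, arXiv:2203.01140.
\bibitem[SW2]{SW2} W. Sawin, M. M. Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.
\bibitem[Wo]{Wo} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021).
\end{thebibliography}

\end{document}
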